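# Eigenvalue Distributions of Sums of Non-Free Random Matrices via Column Exchanges

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper gives a short proof of the theorem of Peacock, Collings and Honig on the asymptotic eigenvalue distribution (a.e.d.) and signal-to-interference-plus-noise ratio (SINR) of multiuser CDMA with i.i.d. or isometric signatures. Exchanging two signatures of one transmitter leaves the law of the signature matrix unchanged. Combined with a standard concentration inequality, this symmetry yields a single estimate from which every quantity in the theorem follows by summation. The two signature types are treated together, and fully loaded isometric signatures need no separate argument. The limits are shown to be deterministic without any uniqueness hypothesis.

**Index Terms**

Large System, Stieltjes Transform, Haar Matrix, Exchangeability, MMSE, CDMA.

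## I. INTRODUCTION

In a multiuser code-division multiple-access (CDMA) system with frequency-selective channels, the received covariance is a sum of random matrices which are in general not asymptotically free. Peacock, Collings and Honig [1, Theorem 1] obtained equations for its Stieltjes transform and for the SINR of the minimum mean-square error (MMSE) receiver. Their proof removes first columns and then rows of the signature matrices. The row step rests on asymptotic multi-term versions of the matrix inversion lemma, and on separate arguments for i.i.d. and isometric signatures.

Other routes have since been found. The i.i.d. case is treated in [2]. The closest work to ours is that of Couillet, Hoydis and Debbah [3], who treat isometric signatures with general channels by means of the Haar trace lemma of [4]. That lemma averages over the dimensions which the signatures leave unused. Accordingly, [3] keeps the load below one, and remarks that its proof does not readily extend to full load. Speicher and Vargas [5] recover the equations of [3] from asymptotic freeness with amalgamation and operator-valued cumulants. For the free sum of two matrices, there are also proofs by differentiation of the Haar measure [6] and, recently, by a dynamical mean-field argument [7].

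In this paper, we prove the theorem of [1] from the following observation. Once the powers of two signatures are set to zero, the resolvent is unaffected by exchanging them. Their two quadratic forms in that resolvent then have the same mean, and so, by concentration, nearly the same value. This takes the place of the trace lemmas and of the rank-one trace estimates which accompany them. A suitable diagonal test matrix then takes the place of the entire row expansion. No free probability, Weingarten calculus or integration by parts is used. The probabilistic results we quote are the Poincaré inequality for Gaussian and Haar matrices, and the usual bound on the norm of a Gaussian matrix.

Several ingredients are borrowed. Removing a column with the matrix inversion lemma is the method of [8], and is also the first step of [1], [3]. For independent columns, Yaskov [9] combined it with an extra column and exchangeability. Padding with zero powers appears in [3, Remark 2], and concentration on the unitary group is a standard tool for free sums, see e.g. [10]. Our uniqueness argument is that of Yates [11] for interference functions.

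## II. DS/MC-CDMA WITH I.I.D. AND ISOMETRIC SIGNATURES

### A. System Model

Transmitter $j\in\{1,\dots,J\}$ has an $N\times N$ channel $\mathbf H_j$, an $N\times K_j$ signature matrix $\mathbf S_j$ with columns $\mathbf s_{j,k}$, and a diagonal matrix $\mathbf P_j=\mathbf A_j\mathbf A_j^\dagger$ of powers $P_{j,k}\ge0$. The covariance of the noiseless received signal is¹

$$\mathbf B=\sum_{j=1}^J\mathbf H_j\mathbf W_j\mathbf H_j^\dagger,\qquad \mathbf W_j=\mathbf S_j\mathbf P_j\mathbf S_j^\dagger. \tag{1}$$

We let $N\to\infty$ with $K_j/N\to\alpha_j\in(0,\infty)$, under the assumptions of [1].

**Assumption 1** *The $\mathbf S_j$ are independent of each other and of the channels and powers. Each is either isometric, i.e., consists of $K_j\le N$ columns of a Haar unitary matrix, or is unitarily invariant with i.i.d. entries of mean zero and variance $1/N$. We put $\theta_j=1$ in the first case and $\theta_j=0$ in the second.*

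**Assumption 2** *The $\mathbf H_j\mathbf H_j^\dagger$ are jointly diagonalizable. Almost surely, their joint empirical eigenvalue distribution converges to the law of $(H_1,\dots,H_J)$, the empirical distribution of the $P_{j,k}$ converges to the law of $P_j$, and $\|\mathbf H_j\|$, $\|\mathbf P_j\|$ are bounded in $N$. Also, $\mathsf E[H_j]>0$ and $\bar p_j=\mathsf E[P_j]>0$.*

In the i.i.d. case, the entries are necessarily circular Gaussian. Indeed, unitary invariance forces their characteristic function to satisfy $\psi(t_1)\psi(t_2)=\psi\big((|t_1|^2+|t_2|^2)^{1/2}\big)$, so that $\psi(t)=e^{-c|t|^2}$.

We condition throughout on the channels and powers. Write $\mathbf H_j=\mathbf V\mathbf D_j\mathbf O_j$, with $\mathbf V,\mathbf O_j$ unitary and $\mathbf D_j\ge0$ diagonal. Replacing $(\mathbf H_j,\mathbf S_j)$ by $(\mathbf D_j,\mathbf O_j\mathbf S_j)$ conjugates $\mathbf B$ by $\mathbf V$ and preserves the law of the signatures. We therefore take each $\mathbf H_j$ to be diagonal. These are the coordinates in which [1] defines $\tau_j^N$ below.

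For $z\in\Omega=\mathbb C\setminus[0,\infty)$, let $\mathbf R=\mathbf B-z\mathbf I$, $\mathbf Q=\mathbf R^{-1}$ and $\mathbf h_{j,k}=\mathbf H_j\mathbf s_{j,k}$. The quantities of interest are

$$G^N=\langle\mathbf Q\rangle,\qquad \rho_{j,k}^N=\mathbf h_{j,k}^\dagger\big(\mathbf R-P_{j,k}\mathbf h_{j,k}\mathbf h_{j,k}^\dagger\big)^{-1}\mathbf h_{j,k}, \tag{2}$$

$$\rho_j^N=\begin{cases}\langle\mathbf H_j^\dagger\mathbf Q\mathbf H_j\rangle, &\text{i.i.d. }\mathbf S_j,\\[2pt] \frac1{N-K_j}\operatorname{tr}\big[(\mathbf I-\mathbf S_j\mathbf S_j^\dagger)\mathbf H_j^\dagger\mathbf Q\mathbf H_j\big], &\text{iso. }\mathbf S_j,\end{cases} \tag{3}$$

$$\tau_j^N=\begin{cases}\langle\mathbf H_j\mathbf S_j\mathbf P_j^2\mathbf S_j^\dagger\mathbf H_j^\dagger\mathbf Q\rangle, &\text{i.i.d. }\mathbf S_j,\\[2pt] \frac1N\sum_{n=1}^N\mathbf u_{j,n}^\dagger(\boldsymbol\Pi_n\mathbf B\boldsymbol\Pi_n-z\mathbf I)^{-1}\mathbf u_{j,n}, &\text{iso. }\mathbf S_j,\end{cases} \tag{4}$$

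where $\boldsymbol\Pi_n=\mathbf I-\mathbf v_n\mathbf v_n^\dagger$ and $\mathbf u_{j,n}=\boldsymbol\Pi_n\mathbf H_j\mathbf W_j\mathbf v_n$. Equations (3) and (4) are [1, (55), (158)]. For isometric $\mathbf S_j$ with $K_j=N$, (3) is undefined, and we set $\rho_j^N=\rho_{j,1}^N$.

¹ **Notation:** $(\cdot)^\dagger$ is the conjugate transpose, $\langle\mathbf X\rangle=\frac1N\operatorname{tr}[\mathbf X]$, and $\mathbf v_n$ is the $n$th standard basis vector. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, and $\|X\|_q=\mathsf E[|X|^q]^{1/q}$ for a scalar $X$. The open upper half-plane is $\mathbb C^+$.

### B. Asymptotic MMSE SINR

**Theorem 1** *Under Assumptions 1–2, there are deterministic analytic functions $G,\rho_j,\tau_j$ on $\Omega$ such that, almost surely, for all $z\in\Omega$ and all $j$,*

$$G^N\to G,\qquad \rho_j^N\to\rho_j,\qquad \tau_j^N\to\tau_j,\qquad \max_{k\le K_j}|\rho_{j,k}^N-\rho_j|\to0. \tag{5}$$

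*For $z\in\mathbb C^+$, they satisfy*

$$G=-\frac1z\Big(1-\sum_{j=1}^J\alpha_j\rho_j\mathcal P_j\Big), \tag{6}$$

$$\rho_j=\frac{\mathcal H_j}{1-\theta_j\alpha_j\rho_j\mathcal P_j}, \tag{7}$$

$$\tau_j=\alpha_j(\bar p_j-\mathcal P_j)-\theta_j(\alpha_j\bar p_j-\tau_j)^2\mathcal H_j, \tag{8}$$

*where*

$$\mathcal P_j=\mathsf E\Big[\frac{P_j}{1+P_j\rho_j}\Big],\qquad \mathcal H_j=\mathsf E\Big[\frac{H_j}{-z+\sum_i(\alpha_i\bar p_i-\tau_i)H_i}\Big]. \tag{9}$$

*Moreover, $G,\rho_j,\tau_j\in\mathbb C^+$ for $z\in\mathbb C^+$, except that $\tau_j\equiv0$ when $\theta_j=\alpha_j=1$ and $P_j$ is constant.*

*Proof:* See Appendix II. ∎

Some remarks on the statement follow.

- Since $\|\mathbf B\|$ is almost surely bounded, (5) shows that the a.e.d. of $\mathbf B$ exists and has Stieltjes transform $G$. At noise level $\sigma^2$, the MMSE SINR of stream $(j,k)$ is $P_{j,k}\rho_{j,k}^N(-\sigma^2)$, so (5) also gives its limit, uniformly in $k$.

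- The proof identifies the relevant solution. For $t\ge0$, put

$$a_j(t)=\alpha_j\mathsf E\Big[\frac{P_j}{1+tP_j}\Big],\qquad b_j(t)=1-\theta_j\,t\,a_j(t),\qquad e_j(t)=\frac{a_j(t)}{b_j(t)}. \tag{10}$$

  At $z=-x<0$, we have $\tau_j=\alpha_j\bar p_j-e_j(\rho_j)$, and $(\rho_1,\dots,\rho_J)$ is the only nonnegative solution of

$$t_j\,b_j(t_j)=\mathsf E\Big[\frac{H_j}{x+\sum_ie_i(t_i)H_i}\Big],\qquad j=1,\dots,J. \tag{11}$$

- Assumption 2 spells out conditions which [1] uses implicitly and which the statement needs. Equation (9) refers to the joint law of the $H_i$. If $H_j=0$ or $P_j=0$ almost surely, then $\rho_j$ or $\tau_j$ vanishes. Finally, a single power equal to $N^2$ leaves the law of $P_j$ unchanged, but makes $\tau_j^N$ diverge in the i.i.d. case.

- The exceptional case is unavoidable, since $\mathbf u_{j,n}=\mathbf 0$ when $\mathbf W_j$ is a multiple of $\mathbf I$.

### C. Example

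In [1], convergence to a deterministic a.e.d. is deduced on the condition that (6)–(9) have only one solution in $\mathbb C^+$. This condition can fail. Take one isometric transmitter with $\alpha_1=\frac12$ and $H_1=P_1=1$, and let $z=\mathrm i$. Substitution shows that $(G,\rho_1,\tau_1)$ may be either

$$\Big(\tfrac{1+3\mathrm i}4,\ \mathrm i,\ \tfrac{1+2\mathrm i}{10}\Big)\qquad\text{or}\qquad\Big(\tfrac{1+\mathrm i}4,\ -2+\mathrm i,\ \tfrac{9+2\mathrm i}{10}\Big).$$

The first is the true limit, as $\mathbf B$ is a projection of rank about $N/2$. Working with (11) on the negative real axis excludes the second.

## III. SUMS AND PRODUCTS OF UNITARILY INVARIANT MATRICES

Because $K_j=N$ is allowed, the results of [1, Section II] are special cases of Theorem 1. Let $\mathbf X_j\ge0$ be independent and unitarily invariant, with bounded norms and with a.e.d.'s given by nonzero variables $X_j$. Below, $z<0$, and $b_j,e_j$ are evaluated at $\rho_j$. We use the formula $G=\mathsf E[(-z+\sum_ie_iH_i)^{-1}]$, which is (22).

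For the sum, take $\mathbf H_j=\mathbf I$ and $\mathbf W_j=\mathbf X_j$. Then $G=\rho_jb_j$ and $e_j=G^{-1}-\rho_j^{-1}$, whence

$$G=\mathsf E\Big[\frac1{X_j+\rho_j^{-1}}\Big],\qquad \frac{J-1}G=z+\sum_j\rho_j^{-1}. \tag{12}$$

For the product $\mathbf X_1\mathbf X_2$, take $J=1$, $\mathbf H_1=\mathbf X_1^{1/2}$ and $\mathbf W_1=\mathbf X_2$. Put $\pi_1=-e_1/z$ and $\pi_2=\rho_1$. Then $G=-b_1/z$ and $b_1^{-1}=1+e_1\rho_1$, whence

$$G=-\frac1z\mathsf E\Big[\frac1{1+\pi_jX_j}\Big]=\frac1{z(z\pi_1\pi_2-1)},\qquad j=1,2. \tag{13}$$

These are [1, (23)–(24), (45)–(46)]. They extend to $\mathbb C^+$ by analytic continuation.

## IV. CONCLUSIONS

The theorem of [1] follows from one symmetry of the signature matrices and one concentration estimate. Both equations linking the channels to the powers come from summing the same column estimate with different weights. The difference between i.i.d. and isometric signatures reduces to the factor $b_j$ in (10). The argument gives no information at distances from the spectrum which shrink with $N$.

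## APPENDIX I

## AUXILIARY RESULTS

### A. Asymptotic Equivalence

Fix $z=-x<0$. We enlarge each $\mathbf S_j$ by *idle* columns of power zero. An isometric $\mathbf S_j$ is completed to an $N\times N$ Haar matrix, and an i.i.d. $\mathbf S_j$ receives one more independent Gaussian column. From now on, $\mathbf S_j$ and $\mathbf P_j$ denote the enlarged matrices. This changes neither $\mathbf W_j$ nor $\mathbf B$.

Constants $c,c_q$ may depend on $x$, on the model, and on the norm bound of any deterministic matrices involved. They never depend on $N$ or on row and column indices.

**Definition 1** *We write $X\approx Y$ if $\|X-Y\|_q\le c_qN^{-1/2}$ for every finite $q\ge1$.*

By the Minkowski and Hölder inequalities, $\approx$ is preserved by averaging, and by multiplication by a variable whose moments are all bounded. If $X_k\approx Y_k$ for $O(N)$ indices $k$, then $\max_k|X_k-Y_k|\to0$ almost surely. This follows from Markov's inequality with $q=6$ and the Borel–Cantelli lemma.

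We quote two standard facts. First, $\Lambda=1+\max_j\|\mathbf S_j\|$ satisfies $\Pr(\Lambda>c+t)\le c\,e^{-Nt^2/c}$ for $t\ge0$ [12, Theorem 4.4.5]. Thus $\Lambda$ has bounded moments and is almost surely bounded in $N$. Second, every real $C^1$ function $f$ of $(\mathbf S_1,\dots,\mathbf S_J)$ with finite variance satisfies the Poincaré inequality

$$\operatorname{Var}f\le\frac cN\,\mathsf E\big[|\nabla f|^2\big], \tag{14}$$

where the gradient is taken in the real and imaginary parts of all entries. Indeed, each factor satisfies a logarithmic Sobolev inequality with constant $O(1/N)$; see [13, Appendix] for the unitary group. Such inequalities imply (14) and pass to products [14, Chapter 5].

**Lemma 1** *Let $\mathbf F$ be a product of a bounded number of factors. Suppose that each factor is a deterministic matrix of bounded norm, some $\mathbf S_j$ or $\mathbf S_j^\dagger$, or the resolvent $\mathbf Q$ with some of the powers set to zero. Then each entry $f$ of $\mathbf F$ has bounded moments, and $f\approx\mathsf E[f]$. The same holds for $\langle\mathbf F\rangle$ when $\mathbf F$ is $N\times N$.*

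*Proof:* Each resolvent has norm at most $1/x$, and $d\mathbf Q=-\mathbf Q\,(d\mathbf B)\,\mathbf Q$. By the product rule, $|f|$ and $|\nabla f|$ are therefore at most $c\Lambda^c$.

Let $g$ be the real or imaginary part of $f-\mathsf E[f]$. Then (14) gives $\|g\|_2^2\le c/N$. For $q\ge4$, applying (14) to $|g|^{q/2}$ and using Hölder's inequality gives

$$\|g\|_q^q\le\|g\|_{q/2}^q+\frac{c\,q^2}N\,\|g\|_q^{q-2}\,\big\||\nabla g|\big\|_q^2 .$$

Since $\|g\|_{q/2}\le\|g\|_q$, it follows that $\|g\|_q^2\le\|g\|_{q/2}^2+c_q/N$. Induction over $q=4,8,\dots$ proves the claim for entries, and $\langle\mathbf F\rangle$ is an average of entries. ∎

### B. Uniqueness on the Negative Axis

In (10), $a_j$ is positive, and $t\,a_j(t)$ is strictly increasing and less than $\alpha_j$. Hence $b_j$ and $e_j$ are positive.

**Lemma 2** *The function $e_j$ is strictly decreasing, apart from the exceptional case of Theorem 1, in which it is constant. For each $x>0$, (11) has at most one solution in $[0,\infty)^J$.*

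*Proof:* By the Cauchy–Schwarz inequality, $-a_j'\ge a_j^2/\alpha_j$, with equality exactly when $P_j$ is constant. Since $1/e_j=1/a_j-\theta_jt$, we obtain $(1/e_j)'\ge1/\alpha_j-\theta_j\ge0$. This gives the first claim.

Let $(t_j)$ and $(\tilde t_j)$ solve (11), and write $e_j=e_j(t_j)$ and $\tilde e_j=e_j(\tilde t_j)$. Suppose that $(e_j)\ne(\tilde e_j)$. After interchanging the solutions if necessary, $\lambda=\max_i\tilde e_i/e_i$ exceeds $1$. At an index $j$ attaining the maximum, (11) gives

$$\tilde t_ja_j(\tilde t_j)=\mathsf E\Big[\frac{\lambda e_jH_j}{x+\sum_i\tilde e_iH_i}\Big]>\mathsf E\Big[\frac{\lambda e_jH_j}{\lambda x+\lambda\sum_ie_iH_i}\Big]=t_ja_j(t_j).$$

Thus $\tilde t_j>t_j$, and so $\tilde e_j\le e_j$, a contradiction. Hence $(e_j)=(\tilde e_j)$. Then (11) gives $t_ja_j(t_j)=\tilde t_ja_j(\tilde t_j)$, and so $t_j=\tilde t_j$, for every $j$. ∎

## APPENDIX II

## PROOF OF THEOREM 1

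In Parts A–C, $z=-x<0$ and the conventions of Appendix I apply. We drop the index $j$ when only one transmitter is involved.

### A. Exchanging Two Columns

Let $\mathbf Q_k$ denote $\mathbf Q$ with the power $P_k$ set to zero, and $\mathbf Q_{kl}$ denote $\mathbf Q$ with both $P_k$ and $P_l$ set to zero. For a deterministic $N\times N$ matrix $\mathbf C$ of bounded norm, define

$$\varphi(\mathbf C)=\mathsf E\big[\mathbf s_1^\dagger\mathbf C\mathbf Q_1\mathbf h_1\big],\qquad r=\varphi(\mathbf H^\dagger)\in\big[0,\|\mathbf H\|^2/x\big].$$

**Lemma 3** *For every column $k$, idle or not,*

$$\rho_k^N\approx r\qquad\text{and}\qquad \mathbf s_k^\dagger\mathbf C\mathbf Q\mathbf h_k\approx\frac{\varphi(\mathbf C)}{1+rP_k}. \tag{15}$$

*Proof:* Let $l\ne k$. Negating $\mathbf s_l$, or exchanging $\mathbf s_k$ with $\mathbf s_l$, changes neither $\mathbf Q_{kl}$ nor the joint law of the signatures. The first symmetry shows that $\mathbf h_l^\dagger\mathbf Q_{kl}\mathbf h_k$ has mean zero. The second shows that $\mathbf s_k^\dagger\mathbf C\mathbf Q_{kl}\mathbf h_k$ and $\mathbf s_l^\dagger\mathbf C\mathbf Q_{kl}\mathbf h_l$ have the same mean. All three are entries of products covered by Lemma 1, so

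$$\mathbf h_l^\dagger\mathbf Q_{kl}\mathbf h_k\approx0,\qquad \mathbf s_k^\dagger\mathbf C\mathbf Q_{kl}\mathbf h_k\approx\mathbf s_l^\dagger\mathbf C\mathbf Q_{kl}\mathbf h_l .$$

The resolvent identity gives

$$\mathbf s_k^\dagger\mathbf C\mathbf Q_k\mathbf h_k=\mathbf s_k^\dagger\mathbf C\mathbf Q_{kl}\mathbf h_k-P_l\,(\mathbf s_k^\dagger\mathbf C\mathbf Q_k\mathbf h_l)(\mathbf h_l^\dagger\mathbf Q_{kl}\mathbf h_k)\approx\mathbf s_k^\dagger\mathbf C\mathbf Q_{kl}\mathbf h_k ,$$

and likewise with $k$ and $l$ interchanged. Hence $\mathbf s_k^\dagger\mathbf C\mathbf Q_k\mathbf h_k\approx\mathbf s_1^\dagger\mathbf C\mathbf Q_1\mathbf h_1\approx\varphi(\mathbf C)$ for every $k$.

Taking $\mathbf C=\mathbf H^\dagger$ gives $\rho_k^N\approx r$. Finally, $\mathbf Q\mathbf h_k=\mathbf Q_k\mathbf h_k/(1+P_k\rho_k^N)$ by the matrix inversion lemma. Since $\rho_k^N\ge0$ and $t\mapsto1/(1+P_kt)$ is $P_k$-Lipschitz on $[0,\infty)$, the second relation follows. ∎

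### B. Convergence of $G^N$ and $\rho_j^N$

Define the deterministic numbers

$$\hat a=\frac1N\sum_k\frac{P_k}{1+rP_k},\qquad \hat b=1-\theta r\hat a,\qquad \hat e=\hat a/\hat b .$$

In the isometric case, $\hat b=\frac1N\sum_{k=1}^N(1+rP_k)^{-1}$. So in both cases $\hat b\ge1/c$ and $0\le\hat e\le c$.

Summing (15) with weights $P_k/N$ gives

$$\langle\mathbf C\mathbf Q\mathbf H\mathbf W\rangle\approx\hat a\,\varphi(\mathbf C). \tag{16}$$

We also have

$$\langle\mathbf C\mathbf Q\mathbf H\rangle\approx\hat b\,\varphi(\mathbf C). \tag{17}$$

For isometric $\mathbf S$, this is (15) summed with weights $1/N$, because $\sum_k\mathbf s_k\mathbf s_k^\dagger=\mathbf I$. For i.i.d. $\mathbf S$, the idle column $\mathbf s$ is independent of $\mathbf Q$ and has covariance $\mathbf I/N$. Thus $\langle\mathbf C\mathbf Q\mathbf H\rangle$ has the same mean as $\mathbf s^\dagger\mathbf C\mathbf Q\mathbf H\mathbf s$, and (17) follows from Lemma 1 and (15).

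Eliminating $\varphi(\mathbf C)$ between (16) and (17), we obtain, for each $j$,

$$\langle\mathbf C\mathbf Q\mathbf Y_j\rangle\approx0,\qquad\text{where }\ \mathbf Y_j=\mathbf H_j(\mathbf W_j-\hat e_j\mathbf I). \tag{18}$$

Now let $\mathbf T=(x\mathbf I+\sum_j\hat e_j\mathbf H_j\mathbf H_j^\dagger)^{-1}$, which is deterministic with norm at most $1/x$. The resolvent identity reads $\mathbf T-\mathbf Q=\sum_j\mathbf Q\mathbf Y_j\mathbf H_j^\dagger\mathbf T$. Applying (18) with $\mathbf H_j^\dagger\mathbf T\mathbf C$ in place of $\mathbf C$ gives

$$\langle\mathbf C\mathbf Q\rangle\approx\langle\mathbf C\mathbf T\rangle. \tag{19}$$

Take $\mathbf C=\mathbf H_j^\dagger$ in (17) and $\mathbf C=\mathbf H_j\mathbf H_j^\dagger$ in (19). Then

$$r_j\hat b_j=\langle\mathbf H_j\mathbf H_j^\dagger\mathbf T\rangle+O(N^{-1/2}). \tag{20}$$

The $r_j$ are bounded. Suppose that $r_j\to t_j$ for all $j$ along a subsequence. By Assumption 2, $\hat a_j,\hat b_j,\hat e_j$ then tend to $a_j(t_j),b_j(t_j),e_j(t_j)$, and (20) tends to (11). So (11) has a solution $(\rho_j)$. It is unique by Lemma 2, and therefore $r_j\to\rho_j$ along the whole sequence. Also $\rho_j>0$, because the right side of (11) is positive. From here on, $a_j,b_j,e_j$ are evaluated at $\rho_j$.

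We have $\rho_j^N\approx r_j$. In the i.i.d. case, this is (17) with $\mathbf C=\mathbf H_j^\dagger$. In the isometric case, it follows from (15), since (3) is the average of $\rho_{j,k}^N$ over the idle columns (and $\rho_j^N=\rho_{j,1}^N$ if there are none). Together with (15) and (19), this gives, almost surely,

$$\rho_j^N\to\rho_j,\qquad \max_k|\rho_{j,k}^N-\rho_j|\to0, \tag{21}$$

$$G^N\to G=\mathsf E\Big[\frac1{x+\sum_ie_iH_i}\Big]. \tag{22}$$

### C. Convergence of $\tau_j^N$

We show that, for both signature types,

$$\tau^N\approx\frac1N\sum_kP_k-\hat e. \tag{23}$$

By (15), $\mathbf h_k^\dagger\mathbf Q\mathbf h_k\approx r/(1+rP_k)$.

*1) i.i.d. $\mathbf S$:* Here $\hat e=\hat a$, and

$$\tau^N=\frac1N\sum_kP_k^2\,\mathbf h_k^\dagger\mathbf Q\mathbf h_k\approx\frac1N\sum_k\frac{rP_k^2}{1+rP_k}=\frac1N\sum_kP_k-\hat a .$$

*2) Isometric $\mathbf S$:* The matrix $\mathbf Q-\mathbf Q\mathbf v_n\mathbf v_n^\dagger\mathbf Q/\mathbf Q_{nn}$ is Hermitian, annihilates $\mathbf v_n$, and inverts $\boldsymbol\Pi_n\mathbf R\boldsymbol\Pi_n$ on the range of $\boldsymbol\Pi_n$. (In this part, the subscript $nn$ denotes a diagonal entry.) Since $\mathbf H$ is diagonal, $\mathbf Y\mathbf v_n$ differs from $\mathbf u_{j,n}$ by a multiple of $\mathbf v_n$. Therefore (4) equals

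$$\tau^N=\langle\mathbf Y^\dagger\mathbf Q\mathbf Y\rangle-\frac1N\sum_n\frac{|(\mathbf Q\mathbf Y)_{nn}|^2}{\mathbf Q_{nn}}. \tag{24}$$

Note that $\mathbf Y=\mathbf H\mathbf S(\mathbf P-\hat e\mathbf I)\mathbf S^\dagger$, so Lemma 1 applies to $\mathbf Q\mathbf Y$. Let $\mathbf C$ be the diagonal matrix whose entries are the complex conjugates of $\mathsf E[(\mathbf Q\mathbf Y)_{nn}]$. It is deterministic and bounded. By Lemma 1 and (18),

$$\frac1N\sum_n|(\mathbf Q\mathbf Y)_{nn}|^2\approx\langle\mathbf C\mathbf Q\mathbf Y\rangle\approx0 .$$

As $0<1/\mathbf Q_{nn}\le x+\|\mathbf B\|\le c\Lambda^2$, the last term of (24) is $\approx0$. Hence

$$\tau^N\approx\frac1N\sum_{k=1}^N(P_k-\hat e)^2\,\mathbf h_k^\dagger\mathbf Q\mathbf h_k\approx\frac1N\sum_{k=1}^N\frac{r(P_k-\hat e)^2}{1+rP_k}=\frac1N\sum_{k=1}^N\Big[P_k-\hat e-(1+r\hat e)\frac{P_k-\hat e}{1+rP_k}\Big].$$

The average of $(P_k-\hat e)/(1+rP_k)$ is $\hat a-\hat e\hat b=0$. This proves (23).

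Consequently, almost surely,

$$\tau_j^N\to\tau_j=\alpha_j\bar p_j-e_j=e_j(0)-e_j(\rho_j). \tag{25}$$

By Lemma 2, $\tau_j>0$, apart from the exceptional case, in which $\tau_j=0$.

We can now read off (6)–(8) at $z=-x$. We have $a_j=\alpha_j\mathcal P_j$, and by (25), equation (11) says that $\rho_jb_j=\mathcal H_j$. This is (7). By (22), $1-xG=\sum_je_j\mathcal H_j=\sum_ja_j\rho_j$, which is (6). Finally, $e_j-a_j=e_j(1-b_j)=\theta_je_ja_j\rho_j=\theta_je_j^2\mathcal H_j$, which is (8).

### D. Extension to Complex $z$

Each quantity in (2)–(4) is an average of forms $\mathbf u^\dagger(\mathbf M-z\mathbf I)^{-1}\mathbf u$, where $\mathbf M\ge0$ and $|\mathbf u|\le c\Lambda^2$, and neither depends on $z$. It is therefore analytic on $\Omega$, bounded by $c\Lambda^4/\operatorname{dist}(z,[0,\infty))$, and has nonnegative imaginary part on $\mathbb C^+$.

Consider the event, of probability one, on which $\Lambda$ is bounded and (21), (22) and (25) hold for every rational $x>0$. By Vitali's theorem, $G^N$, $\rho_j^N$ and $\tau_j^N$ converge throughout $\Omega$ to analytic functions. These are deterministic, being determined by their values at the negative rationals. On the same event, $\rho_{j,k(N)}^N\to\rho_j$ on $\Omega$ for every choice of indices $k(N)$. Choosing the maximizing index for a given $z$ completes the proof of (5).

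Each limit, other than an exceptional $\tau_j\equiv0$, is positive on the negative axis and tends to zero as $z\to-\infty$. It is thus nonconstant, and by the open mapping theorem it maps $\mathbb C^+$ into $\mathbb C^+$. It also commutes with complex conjugation.

It follows that the denominators in (9) do not vanish on $\Omega$. On the negative axis they are positive. Off the axis, $1+P_j\rho_j$ is nonreal or equal to $1$, and $-z+\sum_i(\alpha_i\bar p_i-\tau_i)H_i$ is nonreal. Since $P_j$ and the $H_i$ are bounded, $\mathcal P_j$ and $\mathcal H_j$ are analytic on $\Omega$.

By the identity theorem, (6), (8) and the relation $\rho_j(1-\theta_j\alpha_j\rho_j\mathcal P_j)=\mathcal H_j$ extend from the negative axis to $\Omega$. On $\mathbb C^+$ we have $\operatorname{Im}\mathcal H_j>0$, so the factor in parentheses is nonzero, and (7) follows. ∎

## REFERENCES

[1] M. J. M. Peacock, I. B. Collings, and M. L. Honig, "Eigenvalue distributions of sums and products of large random matrices via incremental matrix expansions," arXiv:cs/0511054, 2005.

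[2] R. Couillet, M. Debbah, and J. W. Silverstein, "A deterministic equivalent for the analysis of correlated MIMO multiple access channels," arXiv:0906.3667, 2009.

[3] R. Couillet, J. Hoydis, and M. Debbah, "Random beamforming over quasi-static and fading channels: A deterministic equivalent approach," arXiv:1011.3717, 2010.

[4] M. Debbah, W. Hachem, P. Loubaton, and M. de Courville, "MMSE analysis of certain large isometric random precoded systems," *IEEE Trans. Inform. Theory*, vol. 49, no. 5, 2003.

[5] R. Speicher and C. Vargas, with an appendix by T. Mai, "Free deterministic equivalents, rectangular random matrix models, and operator-valued free probability theory," arXiv:1110.1237, 2011.

[6] L. Pastur and V. Vasilchuk, "On the law of addition of random matrices," *Commun. Math. Phys.*, vol. 214, pp. 249–286, 2000.

[7] B. Çakmak and M. Opper, "Inverse of a sum of random matrices: A dynamical mean-field approach," arXiv:2609.21140, 2026.

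[8] J. W. Silverstein and Z. D. Bai, "On the empirical distribution of eigenvalues of a class of large dimensional random matrices," *J. Multivariate Anal.*, vol. 54, no. 2, 1995.

[9] P. Yaskov, "A short proof of the Marchenko–Pastur theorem," arXiv:1506.04922, 2015.

[10] Z. Bao, L. Erdős, and K. Schnelli, "Local stability of the free additive convolution," arXiv:1508.05905, 2015.

[11] R. D. Yates, "A framework for uplink power control in cellular radio systems," *IEEE J. Select. Areas Commun.*, vol. 13, no. 7, 1995.

[12] R. Vershynin, *High-Dimensional Probability*. Cambridge University Press, 2018.

[13] E. S. Meckes and M. W. Meckes, "Spectral measures of powers of random matrices," *Electron. Commun. Probab.*, vol. 18, no. 78, pp. 1–13, 2013.

[14] M. Ledoux, *The Concentration of Measure Phenomenon*. American Mathematical Society, 2001.
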